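# Integrable symplectic mappings with polygon invariants and any number of pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maps $(q,p)\mapsto(p,f(p)-q)$ with a piecewise linear force $f$. A computer search by Zolkin, Kharkov and Nagaitsev found over a hundred integrable families with integer slopes, at most four pieces and at most one continuous parameter. We give a generating formula that produces integrable maps with polygon invariants for every number $n$ of pieces. It also produces nonlinear maps with an irrational slope. The families have about $3n/8$ continuous parameters, and we prove that no choice of real slopes allows more than $\lfloor(n-1)/2\rfloor$. For integer slopes and any $n$, we also classify all maps with arbitrarily large convex invariant curves. They are exactly the stable symmetric ultradiscrete QRT maps, which have at most five pieces.

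## I. Introduction

Integrable symplectic maps are rare, and complete lists of them are known only under strong assumptions. For the recurrence $x_{j+1}+x_{j-1}=f(x_j)$, Suris [4] obtained such a list in an analytic setting. Piecewise linear forces lie outside that setting and give many further examples, whose invariant curves are polygons.

Zolkin, Kharkov and Nagaitsev [1] explored these examples by scanning three- and four-piece forces with integer slopes. They asked whether the set of all such maps can be understood, including those with non-integer slopes. They also asked whether a formula generates integrable $(n+1)$-piece forces from $n$-piece ones.

We answer the second question by a construction. For the first, we give a complete classification in the convex case with integer slopes, and we determine the order of growth of the number of parameters for arbitrary real slopes.

Section II recalls earlier work and fixes the definitions. Section III classifies the maps with convex invariants. Section IV constructs maps with non-integer slopes, which can be fed into the generating formula of Section V. Section VI counts parameters. Rotation numbers are computed in the Appendix.

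## II. Mappings with polygon invariants: historical overview

We consider the McMillan–Hénon map
$$
M=M_f:\ (q,p)\mapsto(p,\ f(p)-q),
$$
where $f$ is continuous and consists of finitely many affine pieces. Its break points are called *vertices*. The outer pieces are written $k_Lq+d_L$ and $k_Rq+d_R$. We put $x_+=\max(x,0)$ and $\|(q,p)\|=\max(|q|,|p|)$.

The closest earlier results are the following.

1. Homogeneous two-piece forces were studied in [9–11]. Their rotation number does not depend on the amplitude. The Brown–Knuth force $|q|$, whose polygons are not convex, is treated in [8].
2. The ultradiscrete Quispel–Roberts–Thompson (QRT) maps [5–7] preserve convex polygons with at most eight sides. Their forces have at most five pieces. The invariants (2) and (6) below belong to this known family.
3. The search in [1] covered three and four pieces. By design, it does not detect maps with nonlinear islands.
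4. The sequel [2] found integrable forces that repeat one pattern periodically along the line, so that islands tessellate the plane. It left the case of non-integer slopes open.

We know of no earlier example with a finite number of pieces greater than five.

We use these standard symmetries [1,3].

- $M=G\circ R$, where $R(q,p)=(p,q)$ and $G(q,p)=(q,f(q)-p)$ are involutions. Hence $RMR=M^{-1}$.
- A curve preserved by $R$ and $G$ is invariant. This is McMillan's condition.
- The *twin* force $-f(-q)$ gives a map conjugate to $M_f$ by $(q,p)\mapsto(-q,-p)$.

**Definition.** A *polygon invariant* is a continuous function $K$ such that $K\circ M=K$, $K\to+\infty$ at infinity, and $K$ is affine and non-constant on each of finitely many polygonal regions covering the plane.

All orbits are then bounded, and all but finitely many level sets are finite disjoint unions of closed polygons. As in [2], islands are allowed.

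Regions of periodic motion can be filled in by the usual device of symmetrizing over an orbit.

**Lemma 1.** *Suppose that $K_0$ satisfies the definition, except that it is constant on some regions, and that $M^4=\mathrm{id}$ there. Then $M$ has a polygon invariant.*

*Proof.* The set $U$ where $K_0$ is locally constant is open, bounded, polygonal and invariant. Let $\rho$ be the $\|\cdot\|$-distance to its complement. It is piecewise linear, vanishes outside $U$, and is nowhere locally constant in $U$. Take $K=K_0-\max_{0\le j\le3}\rho\circ M^j$. ∎

## III. Maps with convex invariants

### A. Classification

**Theorem 1.** *Let $f$ have integer slopes and any finite number of pieces, with arbitrary real vertices and shift. The following are equivalent.*

*(i) Every bounded set lies in a compact convex set $C$ with $M(C)=C$.*

*(ii) $M$ has a polygon invariant with convex sublevel sets.*

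*(iii) The force has the form*
$$
f(q)=\max(\Gamma+q,\ \Delta,\ E-q)-\max(A+q,\ B,\ \Gamma-q),\tag{1}
$$
*where the constants lie in $\mathbb R\cup\{-\infty\}$ and each of the sets $\{A,B\}$, $\{\Delta,E\}$, $\{B,\Gamma,\Delta\}$ has a finite member.*

The new implication is (i)⇒(iii). Its hypothesis assumes neither integrability nor that the curves are polygons.

For (iii)⇒(ii), take the ultradiscrete QRT invariant
$$
K=\max\big(A+q+p,\ B+q,\ B+p,\ \Gamma+|q-p|,\ \Delta-q,\ \Delta-p,\ E-q-p\big).\tag{2}
$$
It is convex and symmetric in $q,p$. Writing (1) as $f=F_--F_+$, we have
$$
K=\max\big(p+F_+(q),\ -p+F_-(q),\ B+q,\ \Delta-q\big),
$$
and $G$ exchanges the first two entries. The finiteness conditions make the gradients in (2) span the plane positively, so $K\to+\infty$.

The implication (ii)⇒(i) is immediate. We now prove (i)⇒(iii).

### B. Large invariant curves

The next lemma holds for arbitrary real slopes.

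**Lemma 2.** *Assume (i). Then $f=c_--c_+$, where $c_\pm$ are convex functions with slopes in $[-1,1]$. Let $\alpha\le\beta$ be the limiting slopes of $c_+$ at $-\infty$ and $+\infty$.*

*(a) If $k_R\in\{0,1\}$, the measure $c_+''$ is symmetric about $d_R/(2-k_R)$.*

*(b) If $k_R\in\{0,1\}$ or $k_L\in\{0,1\}$, then $\alpha+\beta=-k_R$.*

*Proof.* Choose a compact convex invariant set $C_m$ containing the disc of radius $m$ about the origin. Replacing it by $C_m\cap R(C_m)$, we may assume that $R$ and $G$ preserve it. Its upper boundary $U_m$ is concave, its lower boundary $L_m$ is convex, and $U_m+L_m=f$.

Put $h_m=U_m(0)$ and $h_m'=-L_m(0)=h_m-f(0)$. Both tend to infinity, and their ratio tends to $1$. By the symmetry $R$, the points $(h_m,0)$ and $(-h_m',0)$ lie in $C_m$. Convexity then gives, on $[-h_m',h_m]$,
$$
h_m-U_m(q)\le(1+o(1))|q|,\qquad L_m(q)-L_m(0)\le(1+o(1))|q|.
$$

The convex functions $h_m-U_m$ vanish at $0$ and are locally uniformly bounded above, hence also below. A subsequence converges locally uniformly to a convex function $c_+$. Along it, $L_m+h_m$ converges to the convex function $c_-=f+c_+$. Both limits satisfy $c_\pm(q)-c_\pm(0)\le|q|$ on $\mathbb R$, so their slopes lie in $[-1,1]$.

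Fix $q$ and let $p=U_m(q)$, with $m$ large. If $k_R=0$, then $RM(q,p)=(d_R-q,p)$. If $k_R=1$, then $RM^2(q,p)=(2d_R-q,\ p+d_R-q)$. In both cases the image lies on the upper boundary. In the limit we obtain, respectively,
$$
c_+(d_R-q)=c_+(q),\qquad c_+(2d_R-q)=c_+(q)+q-d_R .
$$
Differentiating twice gives (a). Comparing slopes at infinity gives (b) for $k_R\in\{0,1\}$.

If $k_L\in\{0,1\}$, apply this to the twin map and the sets $-C_m$. Up to a constant, the role of $c_+$ is played by $c_-(-q)$, whose limiting slopes are $-\beta-k_R$ and $-\alpha-k_L$. Their sum must be $-k_L$, which is (b). ∎

### C. Integer slopes

Let $J_+$ and $J_-$ be the total sizes of the upward and downward jumps of $f'$. They are integers, and $k_L-k_R=J_--J_+$. Passing to the twin exchanges them and preserves (i) and (iii). So we may assume $J_-\ge J_+$, that is, $k_L\ge k_R$.

The measure $c_+''$ dominates the negative part of $f''$, and $c_-$ has slopes in $[-1,1]$. Therefore
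$$
J_-\le\beta-\alpha\le2,\qquad \alpha+k_L\ge-1,\qquad \beta+k_R\le1.\tag{3}
$$

Suppose first that $J_-=0$. Then $f=kq+d$, and bounded orbits require $k\in\{1,0,-1\}$. These forces have the form (1), with finite constants $(\Gamma,B,\Delta)=(0,-d,d)$, $(B,\Delta)=(0,d)$ and $(B,E)=(0,d)$ respectively.

Now let $J_-\ge1$, and let $a$ be a vertex where the slope drops. By (3), $\alpha\le0\le\beta$, so $k_L\ge-1$ and $k_R\le1$.

We claim that $J_-=2$ forces $k_R=0$. Indeed, (3) gives $\alpha=-1$, $\beta=1$ and $k_R\le0\le k_L$, while $k_L-k_R\le2$. If $k_L=2$, the claim follows at once. If $k_L\in\{0,1\}$, it follows from Lemma 2(b).

Three cases remain. In each we choose $F_+$ to cancel all downward jumps, so that $F_-=f+F_+$ is convex with integer slopes.

- **$k_R=0$.** Put $a'=d_R-a$. If $J_-=2$, then $c_+''$ equals the negative part of $f''$, so by Lemma 2(a) that part consists of unit masses at $a$ and $a'$. For either value of $J_-$, take
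$$F_+=\max\big(q-d_R,\ -\min(a,a'),\ -q\big).$$
This function has unit jumps at $a$ and $a'$, which may coincide. Then $F_-=q$ for large $q$, and its least slope is $k_L-1\ge-1$. So (1) holds with $\Gamma=0$.
- **$k_R=1$.** Here $J_-=1$, and (3) gives $\beta=0$ and $\alpha=-1$. Thus $c_+''$ is the unit mass at $a$, and Lemma 2(a) gives $a=d_R$. Take $F_+=\max(-a,-q)$. Again $F_-=q$ for large $q$, and its least slope is $k_L-1\ge0$. So (1) holds with $\Gamma=0$.
- **$k_R\le-1$.** Here $J_-=1$. Take $F_+=(q-a)_+$. The slopes of $F_-$ lie in $[k_L,k_R+1]\subset[-1,0]$. So (1) holds with $\Gamma=-\infty$.

In each case $B$ is finite. If $\Delta=E=-\infty$, then $\Gamma=0$ and $f(q)=2q$ for all sufficiently negative $q$. A decreasing arithmetic progression is then an unbounded forward orbit, contrary to (i). This proves Theorem 1. ∎

## IV. 2- and 3-piece maps with non-integer slopes

### A. Two pieces

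**Proposition 1.** *Let $b>0$, let $m\ge1$ be an integer, and put $s=2\sin\frac{\pi}{4m+2}$. Both forces $f=\pm s\,(q-b)_+$ have polygon invariants. On the polygon of amplitude $h>0$ outside the square $[-b,b]^2$, the rotation numbers are*
$$
\nu_+=\frac{2b+msh}{8b+(4m+1)sh},\qquad \nu_-=\frac{2b+(m+1)sh}{8b+(4m+3)sh}.\tag{4}
$$

For $m=1$ these are the maps $\beta2$ and $\beta1$ of [1]. For $m\ge2$, the slope $s$ is an algebraic integer in $(0,1)$, so it is irrational.

*Proof.* Put $\vartheta=\pi/(2m+1)$ and $w_j=\sin(j\vartheta)/\cos(\vartheta/2)$. Then
$$
0=w_0<w_1<\dots<w_m=w_{m+1}=1,\qquad w_{j+1}-w_j=s\,w_{m-j}.
$$
Let $\Sigma$ be the polygonal arc with vertices $(w_{m-j},w_j)$, $0\le j\le m$. Let $\Lambda$ be the arc with vertices $(w_{m+1-j},w_j)$, $0\le j\le m+1$. Both run monotonically from $(1,0)$ to $(0,1)$ and are symmetric about the diagonal. By the recurrence, $\Lambda$ consists of a vertical side followed by the image of $\Sigma$ under $(X,Y)\mapsto(X,Y+sX)$.

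Move each side of the square outward by $h$. Close the four corners with arcs $(\pm(b+hX),\pm(b+hY))$. For the plus sign in $f$, use $\Lambda$ in the first quadrant and $\Sigma$ in the other three. For the minus sign, exchange $\Lambda$ and $\Sigma$.

The resulting polygon is preserved by $R$. Its upper and lower boundaries add up to $0$ for $q\le b$, and to $\pm shX=f(q)$ for $q=b+hX$. So $G$ preserves it too.

These polygons fill the exterior of the square, and $h$ is a piecewise linear function there. Inside the square $M^4=\mathrm{id}$, and Lemma 1 applies. Formula (4) is derived in the Appendix. ∎

These polygons are convex, so Theorem 1 fails without the assumption of integer slopes.

### B. Three pieces

Slopes can also vary continuously. Let $\lambda,\mu>0$ with $\lambda\mu=2$. Let $f=-2q$ on $[-1,1]$, continued with slope $-\lambda$ on the right and $-\mu$ on the left. For $h>0$ put
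$$
V_1=(1+h,-1),\quad V_2=(1+\mu h,-1-h),\quad V_3=(1+h,-1-\lambda h),\quad V_4=(1,-1-h),
$$
and $V_i'=R(V_i)$.

The involution $G$ fixes $V_2$ and $V_3'$. It exchanges $V_1\leftrightarrow V_3$, $V_2'\leftrightarrow V_4'$, $V_4\leftrightarrow(1,h-1)$ and $V_1'\leftrightarrow(-1,1-h)$. Hence $R$ and $G$ preserve the octagon $V_1V_2V_3V_4V_4'V_3'V_2'V_1'$.

These octagons fill the complement of the segment from $(1,-1)$ to $(-1,1)$, and $K=h$ is a polygon invariant. The rotation number is $(2+3h)/(4+8h)$. The case $\lambda=1$ is the map b0 of [1]. Thus every negative real number is a slope of some nonlinear integrable map.

## V. *n*-piece maps

### A. Generating formula

A *trapezoid* is a function
$$
T(x)=\max(|x|,v)-\max(|x|,u),\qquad u,v\ge0,\quad u\ne v.
$$
It has signed height $v-u$ and support $[-r,r]$, where $r=\max(u,v)$. It has four vertices, unless $\min(u,v)=0$, when it is a *tent* with three.

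A *comb* is a finite sum $g(q)=\sum_iT_i(q-z_i)$ of trapezoids with two properties:

- It is even: each index $i$ has a partner $\bar i$ with $z_{\bar i}=-z_i$ and $T_{\bar i}=T_i$. A central trapezoid is its own partner.
- The supports are at mutual distance at least $H=\max|g|$.

The centers, widths, heights and signs are otherwise arbitrary. Put $a=H+\max\operatorname{supp}g$.

**Theorem 2.** *Let $g$ be a comb. Let $f_0$ be any force that has a polygon invariant and vanishes on $(-\infty,b]$ for some $b>a$. Then*
$$
f(q)=f_0(q)+\sum_iT_i(q-z_i)\tag{5}
$$
*has a polygon invariant. Outside bounded invariant regions, $M_f$ and $M_{f_0}$ are piecewise linearly conjugate.*

The choice $f_0=0$ is allowed. The proof divides the plane into islands, a periodic sea and outer layers.

### B. Islands

For each ordered pair $(i,j)$, use the coordinates $x=q-z_i$ and $y=p-z_j$, and set
$$
K_{ij}=\max\big(|x|+|y|,\ u_i+y,\ v_i-y,\ u_j+x,\ v_j-x\big)-r_i-r_j.\tag{6}
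$$
The *island* $O_{ij}$ is the set $\{K_{ij}<0\}$. From (6),
$$
\{|x|<r_i,\ |y|<r_j\}\ \subset\ O_{ij}\ \subset\ \{|x|<r_i+H,\ |y|<r_j+H\}.\tag{7}
$$

By the second inclusion and the separation of the supports, $g(p)=T_j(y)$ on $O_{ij}$. In the coordinates of the pair $(j,\bar i)$, the image under $M_g$ is therefore $(y,x')$, where $x'=T_j(y)-x$. At this point $K_{j\bar i}+r_i+r_j$ equals
$$
\max\big(x'+\max(|y|,u_j),\ -x'+\max(|y|,v_j),\ u_i+y,\ v_i-y\big).
$$
The first two entries are $-x+\max(|y|,v_j)$ and $x+\max(|y|,u_j)$. Hence $K_{j\bar i}(y,x')=K_{ij}(x,y)$.

This identity holds for all $(x,y)$, and $(x,y)\mapsto(y,x')$ is a bijection of the plane. So $M_g(O_{ij})=O_{j\bar i}$, and
$$
K_{\rm in}=\min\big(0,\ \min_{i,j}K_{ij}\big)
$$
is invariant under $M_g$. It has no constant piece inside the islands.

### C. Periodic sea

We show that $M_g^4=\mathrm{id}$ outside the islands. Let $(x_t)$ be an orbit there. By the first inclusion in (7), $g(x_t)g(x_{t+1})=0$ for every $t$.

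If all $g(x_t)$ vanish, then $x_{t+2}=-x_t$ and we are done. Otherwise, say $g(x_0)\ne0$. Then $g(x_1)=0$, so $x_2=-x_0$. Evenness gives $g(x_2)=g(x_0)\ne0$, so $g(x_3)=0$ and $x_4=x_0$. Finally, $x_3=g(x_0)-x_1$, so $x_5=g(x_0)-x_3=x_1$.

### D. Outer layers

Put
$$
S(q,p)=\max\big(q,\ p,\ g(q)-p,\ g(p)-q\big).
$$
This is the largest of four consecutive terms of an orbit of $M_g$. By (7) and the invariance of the union of the islands, $S<a$ on every island.

The set $X=\{\|z\|\ge a\}$ is invariant under $M_{f_0}$, because $M_{f_0}$ rotates the complementary square. Define on $X$
$$
\Psi(q,p)=\big(q+g(p)\,\mathbf 1_{q\le-a},\ \ p+g(q)\,\mathbf 1_{p\le-a}\big).
$$
This map slides the half-strip $\{|q|\le a-H,\ p\le-a\}$ vertically by $g(q)$. It does the same to the mirror half-strip and fixes the rest of $X$. Since $|g|\le H$, the two images do not overlap. Thus $\Psi$ is a piecewise linear homeomorphism onto $Y=\{S\ge a\}$, and substitution gives $S(\Psi(z))=\|z\|$.

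We claim that $\Psi$ conjugates $M_{f_0}$ to $M_f$. Let $(y_t)$ be an orbit of $M_{f_0}$ in $X$. If $y_t\le-a$, then $y_{t+1}=-y_{t-1}$, so $g(y_{t+1})=g(y_{t-1})$. Put $x_t=y_t+g(y_{t\pm1})$ for these $t$, and $x_t=y_t$ otherwise. Then $(x_t,x_{t+1})=\Psi(y_t,y_{t+1})$. We check the recurrence in two cases.

- Suppose $g(y_t)\ne0$. Then $x_t=y_t$ and $f_0(y_t)=0$. The neighbors $y_{t+1}=-y_{t-1}$ have modulus at least $a$, so exactly one of them is shifted, by $g(y_t)$. Hence $x_{t+1}+x_{t-1}=g(y_t)=f(x_t)$.
- Suppose $g(y_t)=0$. Then $x_{t\pm1}=y_{t\pm1}$. Either $x_t=y_t$, or both are at most $H-a$, where $f$ and $f_0$ vanish. Hence $x_{t+1}+x_{t-1}=f_0(y_t)=f(x_t)$.

This proves the claim. In particular, $Y$ and its complement are invariant under $M_f$. On the complement $p<a$, so $M_f=M_g$ there.

Now take a positive polygon invariant $K_{\rm out}$ of $f_0$. Inside the square $\|z\|\le b$, replace it by $\min\big(K_{\rm out},\,C(\|z\|-a)_+\big)$, with $C$ so large that the boundary values do not change. The new function is invariant, vanishes on $\partial X$, and has no constant piece in $X$. Define
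$$
K_0=\begin{cases}K_{\rm out}\circ\Psi^{-1},&S\ge a,\\ K_{\rm in},&S\le a.\end{cases}
$$
Both expressions vanish on $S=a$, so $K_0$ is continuous and invariant. Its constant pieces lie in the sea, where $M_f^4=\mathrm{id}$. Lemma 1 completes the proof of Theorem 2. ∎

### E. Adding pieces

Formula (5) gives three operations.

1. **$n\to n+1$.** To any $n$-piece comb, add a *ramp* $\pm s(q-b)_+$ from Proposition 1, with any $b>a$. The outer polygons then have the amplitude-dependent rotation number (4).
2. **$n+1\to n+2$.** If $s=1$, level the ramp off at any later point. The resulting *step* is $(q-b_1)_+-(q-b_2)_+$ with distinct $b_1,b_2>a$. It has the form (1), with $\Gamma=E=0$, $B=\Delta=b_1$ and $A=b_1-b_2$, so Theorem 2 applies.
3. **$n\to n+6$ or $n+8$.** Enlarge the comb by a distant symmetric pair of tents or trapezoids whose heights have modulus at most $H$. This can be repeated indefinitely.

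For example, the eight-piece force
$$
f(q)=(1-|q+2|)_++(1-|q-2|)_++\tfrac{\sqrt5-1}{2}\,(q-5)_+
$$
is integrable.

Every $n\ge2$ occurs with slopes in $\{0,\pm1\}$. Write $n-1=8N+e$, with $1\le e\le8$. Take $N$ pairs of four-vertex trapezoids, each pair with three free lengths, and add the parts in Table I. A comb can have any number of vertices from $14$ on, so every $n\ge16$ also occurs with an irrational slope.

**Table I.** Parts that supply the remaining $e$ vertices.

| $e$ | Parts | Free lengths $P_e$ |
|---|---|---|
| 1 | ramp | 1 |
| 2 | step | 2 |
| 3 | central tent | 1 |
| 4 | central trapezoid | 2 |
| 5 | central trapezoid and ramp | 3 |
| 6 | central trapezoid and step | 4 |
| 7 | pair of tents and ramp | 3 |
| 8 | pair of tents and step | 4 |

## VI. Number of continuous parameters

Fix real slopes $\mathbf k=(k_1,\dots,k_n)$, with jumps $\delta_i=k_{i+1}-k_i\ne0$. A force with these slopes is a point $(a_1,\dots,a_{n-1},d_L)\in\mathbb R^n$, where the $a_i$ are its vertices. Let $I(\mathbf k)$ be the set of those forces that have a polygon invariant.

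Translation and rescaling of the variables account for two trivial parameters. We therefore define the number of essential parameters, using Hausdorff dimension, as
$$
D(n)=\sup_{\mathbf k}\ \dim I(\mathbf k)-2 .
$$

**Theorem 3.** *For every $n\ge2$,*
$$
\frac{3n-12}{8}\ \le\ D(n)\ \le\ \Big\lfloor\frac{n-1}{2}\Big\rfloor .
$$
*The upper bound is attained for $n\le7$.*

*Proof of the lower bound.* The families of Table I, together with their translates, give
$$D(n)\ge3N+P_e-1\ge(3n-12)/8.$$
They reach the upper bound for $n=2,3,6,7$. For $n=5$, the family (1) has four independent vertices. For $n=4$, the same family with $E=-\infty$ has three. These reach the upper bound as well.

*Proof of the upper bound.* We show that the corner which one vertex creates in the invariant must be removed at another passage through a vertex. The idea of following such non-smoothness along orbits comes from ultradiscrete singularity confinement [12,13].

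Replace $K$ by $\max(K,K\circ R)$, so that $R$ and $G$ preserve it. For fixed $q$, the function $K$ is affine in $p$ when $p$ is large. Its slope is positive, and is independent of $q$ because $K$ is Lipschitz. Normalize this slope to $1$. By the symmetry $G$, the slope as $p\to-\infty$ is $-1$.

An *end* is a half-line, two half-lines being identified if one contains the other. Each end has a unique affine parametrization $z(t)$ with $K(z(t))=t$ for large $t$. The map $M$ permutes the ends and preserves these parametrizations.

An orbit of ends thus has the form $\ell_j=(x_j,x_{j+1})$, with $x_j=\xi_j+\eta_jt$. If $\eta_j>0$, then
$$
\eta_{j+1}+\eta_{j-1}=k_R\eta_j,\qquad \xi_{j+1}+\xi_{j-1}=k_R\xi_j+d_R.\tag{8}
$$
If $\eta_j<0$, the same holds with $L$ in place of $R$. If $\eta_j=0$, then $\ell_j$ is vertical and $\eta_{j+1}=-\eta_{j-1}=\pm1$. Call the upward and downward vertical ends over the vertices *marked*.

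Near a distant point of $\ell_j$, the function $K$ is affine on each side of $\ell_j$. So for small $\zeta$,
$$
K(z(t)+\zeta)=t+(\text{linear in }\zeta)+\tfrac12\kappa_j\big|\det\big(\zeta,(\eta_j,\eta_{j+1})\big)\big| .
$$
Since $K$ has finitely many pieces, only finitely many ends have $\kappa\ne0$.

If $\ell_j$ is not marked, $M$ is affine and area-preserving near distant points of $\ell_{j-1}$. Hence $\kappa_{j-1}=\kappa_j$.

Suppose $\ell_j$ is marked and lies over $a_i$. A displacement $\varepsilon$ of $x_j$ adds the non-affine term $\frac12\delta_i|\varepsilon|$ to $x_{j+1}$. On $\ell_j$ we have $\partial_pK=\eta_{j+1}$, and the determinants for $\ell_{j-1}$ and $\ell_j$ both have modulus $|\varepsilon|$. Invariance of $K$ gives
$$
\kappa_{j-1}=\kappa_j+\delta_i\eta_{j+1}.
$$

Let $\ell_0$ be the upward end over $a_i$. The changes of $\kappa$ add up to zero over one period if its orbit is finite, and over the whole orbit if it is infinite. Since $\delta_i\ne0$, the orbit contains a marked end $\ell_m\ne\ell_0$. Say it lies over $a_l$, with direction $\sigma=\eta_{m+1}=\pm1$. If $l=i$, then $\sigma=-1$.

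Put $W_j=\xi_j\eta_{j+1}-\xi_{j+1}\eta_j$. By (8), the difference $W_j-W_{j-1}$ equals $-\eta_jd_R$, $-\eta_jd_L$ or $0$, according as $\eta_j$ is positive, negative or zero. Since $W_0=a_i$ and $W_m=\sigma a_l$, we obtain
$$
a_i-\sigma a_l=\lambda_md_L+\mu_md_R.\tag{9}
$$
The coefficients $\lambda_m,\mu_m$ depend only on $m$, $k_L$ and $k_R$, because $\eta_0=0$ and $\eta_1=1$.

Choose one relation (9) for each $i$, and join $i$ to $l$ when $l\ne i$. An isolated vertex of this graph is a linear function of $d_L$ and $d_R$. In any other component, all vertices are linear functions of one of them and of $d_L,d_R$. There are at most $\lfloor(n-1)/2\rfloor$ such components.

Only countably many systems of relations are possible. So $I(\mathbf k)$ lies in a countable union of linear subspaces of dimension at most $\lfloor(n-1)/2\rfloor+2$. ∎

In particular $D(3)=D(4)=1$, so the absence of families with two continuous parameters in [1] is not a limitation of the search. Theorem 3 also shows that no generating rule can add one piece and one free length at every step indefinitely.

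## VII. Summary

Formula (5) produces integrable maps with polygon invariants for every number of pieces. It contains an explicit $n\to n+1$ step, valid for combs of any size, and the new slope may be irrational. The largest possible number of parameters grows linearly in $n$, and it equals $\lfloor(n-1)/2\rfloor$ for $n\le7$. For integer slopes, the maps with convex invariants are exactly those in (1).

We have not classified the non-convex maps, or the convex maps with non-integer slopes. The growth rate of $D(n)$ is determined only to lie between $3/8$ and $1/2$. Our examples with many pieces have islands, and it remains open whether concentric polygons alone allow arbitrarily many pieces.

## Appendix: Calculation of rotation numbers

We use the method of Appendix A of [1]. Assign to each arc of the level curve $K=h$ a *time*: the rate at which it sweeps area as $h$ increases. The map $M$ preserves area, orientation and $K$, so it acts on each level curve as a shift in time. The rotation number is this shift divided by the total time.

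**Two pieces.** Each side of $\Sigma$ or $\Lambda$ forms with the origin a triangle of area $s/2$. This follows from
$$
\sin(x+\vartheta)\sin(y+\vartheta)-\sin x\sin y=\sin\vartheta\,\sin(x+y+\vartheta).
$$
After scaling by $h$, the arcs $\Sigma$ and $\Lambda$ therefore have times $msh$ and $(m+1)sh$. Each displaced side of the square has time $2b$. Adding these gives the denominators in (4).

The map sends $(b+h,-b)$ to $(-b,-b-h)$. The clockwise path between these points consists of the arc in the fourth quadrant and the bottom side. This gives the numerators.

**Three pieces.** The sides $V_1'V_1$ and $V_4V_4'$ have time $2+h$ each, and the other six have time $h$ each. The total is $4+8h$. The path from $V_1$ through $V_2,V_3,V_4$ to $M(V_1)=(-1,1-h)$ has time $2+3h$.
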